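# Bounds on the speed of sound and the bulk viscosity in Improved Holographic QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact sum rule for the speed of sound of neutral black branes in Einstein-scalar gravity, for any dimension, number of scalars and potential. It shows that every dynamically stable brane has $c_s^2\le 1/(d-1)$, at any temperature, and that the adiabatic estimate of $c_s^2$ is an upper bound. In particular, hairy branes in scale-invariant theories are always unstable. For a single dilaton with $\log V$ convex we prove a stronger form of Buchel's bound on the bulk viscosity. If the second derivative of $\log V$ is also bounded, we obtain optimal upper bounds. In Improved Holographic QCD, homogeneous stability, the sound bound and Buchel's bound are established analytically on the whole large black-hole branch.

**Keywords:** Gauge-gravity correspondence, Quark-Gluon Plasma, speed of sound, bulk viscosity

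## 1. Introduction

Near the deconfinement transition the gluon plasma is far from conformal. Its speed of sound drops and its bulk viscosity grows. Improved Holographic QCD (IHQCD) describes both effects with five-dimensional gravity coupled to a dilaton [1–3]. The review by Gürsoy, Kiritsis, Mazzanti, Michalogiorgakis and Nitti [1] shows that a potential with two fitted parameters reproduces the lattice thermodynamics, and uses it to compute transport coefficients.

Away from asymptotic limits, those results come from numerical integration with one potential. They display several regularities. The speed of sound stays below its conformal value. The bulk viscosity exceeds its adiabatic estimate, and it obeys Buchel's bound [4],

$$\frac\zeta\eta\ge 2\left(\frac13-c_s^2\right).\tag{1.1}$$

Here we prove these statements for whole classes of potentials, in stronger form and with full backreaction.

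The inequality $c_s^2\le1/3$ has been derived at asymptotically high temperature [5–7]. Cherman, Cohen and Nellore [6] suggested that it may hold at all temperatures for stable systems. It can fail at finite density [8]. At zero density the conformal value is exceeded by exotic hairy black holes [9] and with double-trace boundary conditions [10], although the specific heat can be positive. More recently, Barbosa and Fichet [11] expressed $c_s^2$ through the warp factor, at leading order in an expansion for a distant horizon. For source-free hairy branes, $s/T^{d-1}$ has been bounded by its Schwarzschild value [12]. We know of no general result on $c_s^2$ at arbitrary temperature.

We find that the relevant condition is dynamical stability under homogeneous perturbations. In five dimensions, with the dilaton $\Phi$ normalized as in [1], it implies

$$c_s^2\le\frac13-\frac3{16}\left(\frac{d\log V}{d\Phi}\right)^2_{\rm horizon}.\tag{1.2}$$

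The right-hand side is the adiabatic approximation of Gubser and Nellore [13].

The bound (1.1) is known to have counterexamples [14, 15]. It has been checked in particular models and at high temperature [16], but to our knowledge no condition on the potential was known to guarantee it. We show that convexity of $\log V$ does so for stable black holes. With an additional condition of Breitenlohner-Freedman type we obtain

$$2\left(\frac13-c_s^2\right)<\frac\zeta\eta\le\frac{\pi^2}2\left(\frac13-c_s^2\right).\tag{1.3}$$

Two existing ideas enter the derivation. Zero-frequency fluctuations can be obtained by varying the background. Demircik et al. [17] used this to derive the Eling-Oz formula for $\zeta$ [18] from the Kubo formula of [14], explaining the agreement found in [19]. Also, stability is governed by the sign of a quadratic energy, as in the work of Hollands and Wald [20]. Our main step is to identify the error of the adiabatic approximation with this energy, evaluated on the derivative of the solution with respect to its entropy.

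## 2. The model

We work in $d+1$ dimensions, $d\geq3$, with the action

$$S=\frac1{16\pi G_N}\int d^{d+1}x\sqrt{-g}\left[R-\frac{d-1}{d}\,G_{ab}(\varphi)\,\partial\varphi^a\!\cdot\partial\varphi^b+V(\varphi)\right].\tag{2.1}$$

The metric $G_{ab}$ is positive definite. Dot products, norms, $\nabla$ and the curvature $\mathcal R$ below refer to it. We define

$$U=\frac V{d(d-1)},\qquad \gamma=\frac12\nabla\log V .$$

IHQCD is the case $d=4$ with one scalar $\varphi=\frac43\Phi$. The coupling is $\lambda=e^\Phi$, and $\gamma=\frac38\,d\log V/d\Phi$.

### 2.1 Black-hole solutions

The null energy condition makes the scale factor $b$ monotonic outside the horizon. We can therefore use $u=d\log b$ as the radial coordinate:

$$ds^2=b^2\left(-Fe^{-2\chi}dt^2+d\vec x^{\,2}\right)+\frac{du^2}{d^2F}.\tag{2.2}$$

Primes denote $\partial_u$, dots denote $\partial_t$, and $D$, $D_t$ are the corresponding covariant derivatives in field space. Up to terms quadratic in time derivatives, the field equations are

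$$F'+(1+|\varphi'|^2)F=U,\qquad \chi'=-|\varphi'|^2,\qquad \dot F=-2F\,\varphi'\!\cdot\dot\varphi,\tag{2.3}$$

$$\rho\,D_t\dot\varphi=D(P\varphi')+\tfrac12e^{u-\chi}\nabla U,\qquad P\equiv e^{u-\chi}F,\quad \rho\equiv\frac{e^{u+\chi}}{d^2b^2F}.\tag{2.4}$$

The remaining Einstein equation follows from the Bianchi identity. Equation (2.3) gives $P'=e^{u-\chi}U$, so (2.4) can also be written as

$$e^{\chi-u}\rho\,D_t\dot\varphi=F\,D\varphi'+U\varphi'+\tfrac12\nabla U.\tag{2.5}$$

At the boundary $u\to\infty$ we have $F\to\ell^{-2}$ and we set $\chi\to0$. A static black hole has a regular, non-degenerate horizon at $u=u_h$, where

$$F=0,\qquad F'=U_h>0,\qquad \varphi'=-\gamma_h .$$

With $t/\ell$ as the boundary time,

$$s=\frac{b_h^{d-1}}{4G_N},\qquad T=\frac{d\,\ell}{4\pi}\,b_h\,e^{-\chi_h}U_h,\qquad Ts\propto\mathcal E\equiv P'(u_h)>0.\tag{2.6}$$

The speed of sound is $c_s^2=d\log T/d\log s$. We measure its distance from the conformal value by

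$$\Theta\equiv\frac{d-1}d\left(\frac1{d-1}-c_s^2\right)=1-\frac{d\log(Ts)}{du_h}.\tag{2.7}$$

### 2.2 Homogeneous fluctuations

Let $\psi(t,u)$ be the fluctuation of the scalars at fixed $u$. It is gauge invariant. We linearize the first equation in (2.3), multiply by $e^{u-\chi}$, and eliminate $\nabla U$ with the static form of (2.4). This gives $(e^{u-\chi}\delta F+2P\varphi'\cdot\psi)'=0$, so that

$$\delta F=-2F\,\varphi'\!\cdot\psi-m\,e^{\chi-u}.\tag{2.8}$$

The constant $m$ is independent of time by the last equation in (2.3). It measures the change in the energy density.

We insert (2.8) in the linearization of (2.5), and use $-2F\,D\varphi'=2U\varphi'+\nabla U$ in the term proportional to $\varphi'\cdot\psi$. The result is

$$\rho\,\ddot\psi+L\psi=-m\,D\varphi',\qquad L\psi\equiv-D(P\,D\psi)-M\psi,\tag{2.9}$$

where $M$ is the symmetric matrix

$$M=e^{u-\chi}\left[2U\,\varphi'\!\otimes\varphi'+\varphi'\!\otimes\nabla U+\nabla U\otimes\varphi'+\tfrac12\nabla\nabla U\right]+P\,\mathcal R(\,\cdot\,,\varphi')\varphi'.$$

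Conversely, a solution of (2.9) determines $\delta F$ and $\delta\chi$ and solves all the linearized equations.

We consider a smooth family of black holes labeled by $u_h$, and make two assumptions about the UV.

1. The integral $\chi_h=\int_{u_h}^\infty|\varphi'|^2du$ converges and can be differentiated under the integral sign. Moreover $\varphi'\cdot\partial_{u_h}\varphi\to0$ at the boundary.
2. All members of the family, and their fluctuations, obey the same boundary condition. Its linearization makes $H=\rho^{-1}L$ self-adjoint on $L^2(\rho\,du)$. In particular $\partial_{u_h}\varphi$ obeys the linearized condition.

These are the usual requirements for the family to describe one field theory at different temperatures. They cover fixed sources, the logarithmic running of IHQCD, and alternative or multi-trace boundary conditions above the unitarity bound [21].

We call a black hole **stable** if $H\ge0$. Otherwise, by the spectral theorem, (2.9) with $m=0$ has normalizable solutions that grow exponentially in time. To see what these are, introduce the tortoise coordinate $dr=\sqrt{\rho/P}\,du$, with the boundary at $r=0$ and the horizon at $r=-\infty$. An eigenfunction with eigenvalue $-\Gamma^2$ gives a solution that behaves as $e^{\Gamma(t+r)}$ at the horizon. This is a zero-momentum quasinormal mode with $\omega=i\Gamma$.

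Only homogeneous perturbations enter this definition, so it places no condition on the sign of the specific heat.

## 3. The speed of sound

### 3.1 A sum rule

From now on $\psi=\partial\varphi/\partial u_h$, taken at fixed $u$. This is a static solution of the linearized equations. Differentiating the condition $F(u_h)=0$ gives $\delta F(u_h)=-U_h$, and (2.8) then fixes $m=\mathcal E$. Hence

$$L\psi=-\mathcal E\,D\varphi'.\tag{3.1}$$

By (2.6), $\log(Ts)=u_h-\chi_h+\log U_h+{\rm const}$. Using $\varphi'(u_h)=-\gamma_h$ and integrating by parts, we have

$$\frac{d\chi_h}{du_h}=-|\gamma_h|^2+2\int_{u_h}^\infty\varphi'\!\cdot D\psi\,du=-|\gamma_h|^2+2\gamma_h\!\cdot\psi_h-2\int_{u_h}^\infty\psi\cdot D\varphi'\,du,$$

$$\frac{d\log U_h}{du_h}=2\gamma_h\cdot(\psi_h-\gamma_h).$$

The unknown horizon value $\psi_h$ cancels in the difference. With (2.7) and (3.1) we obtain

$$\boxed{\;\Theta=|\gamma_h|^2-2\int_{u_h}^\infty\psi\cdot D\varphi'\,du=|\gamma_h|^2+\frac2{\mathcal E}\int_{u_h}^\infty\psi\cdot L\psi\,du\;}\tag{3.2}$$

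The first term is the adiabatic approximation. The second has the form of an expectation value of $H$.

### 3.2 The adiabatic approximation as a bound

Since $\rho$ has a pole at the horizon, $\psi$ is in general not normalizable there and must be cut off. Let $\sigma_n=\sigma(r/n)$, where $\sigma$ is smooth, vanishes for arguments below $-2$, and equals one for arguments above $-1$.

The function $\sigma_n\psi$ lies in the domain of $H$. Indeed, it obeys the boundary condition by assumption 2, and $H\psi=-\mathcal E\rho^{-1}D\varphi'$ is normalizable near the boundary. An integration by parts over the support of $\sigma_n'$ gives

$$\langle\sigma_n\psi,H\sigma_n\psi\rangle=\int\sigma_n^2\,\psi\cdot L\psi\,du+\int\sqrt{\rho P}\,(\partial_r\sigma_n)^2|\psi|^2\,dr.\tag{3.3}$$

Both $\sqrt{\rho P}=b^{d-1}/d$ and $\psi$ are bounded near the horizon, so the last term is $O(1/n)$. If $H\ge0$, the limit $n\to\infty$ shows that the integral of $\psi\cdot L\psi$ in (3.2) is non-negative.

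Suppose that this integral vanishes. Apply $H\geq0$ to $\sigma_n\psi+\epsilon f$, with $f$ smooth and compactly supported. As $n\to\infty$ we find

$$2\epsilon\int f\cdot L\psi\,du+O(\epsilon^2)\ge0$$

for both signs of $\epsilon$. Thus $L\psi=0$, and $|\varphi'|$ is constant by (3.1). Since $\chi_h$ is finite, $\varphi'=0$. We have shown:

**Result 1.** *Under the assumptions of Section 2.2, every stable black hole of the theory (2.1) satisfies*

$$c_s^2\le\frac1{d-1}-\frac d{4(d-1)}\left|\nabla\log V\right|^2_{\rm horizon}.\tag{3.4}$$

*The inequality is strict unless the scalars are constant.*

For $d=4$ and one dilaton this is (1.2).

### 3.3 Consequences

**Stiff phases are unstable.** A hairy brane with $c_s^2\ge1/(d-1)$ has a growing homogeneous perturbation. This explains the instability of the exotic black holes of [9] wherever they exceed the conformal value. It also implies that the solutions with $c_s^2>1/3$ in [10] are unstable.

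**There is no stable conformal order.** If the boundary conditions are scale invariant, each solution generates a family $\varphi(u-u_h)$ with $c_s^2=1/(d-1)$. Any such solution with non-constant scalars is therefore unstable. Buchel found this instability numerically in particular models [22], and raised the possibility that it is general [23]. Result 1 proves it for all theories of the form (2.1).

**The number of thermal degrees of freedom is monotonic.** On a stable branch with $c_s^2>0$, the ratio $s/T^{d-1}$ is non-decreasing in $T$. At a first-order transition $s$ jumps upward. Suppose the equilibrium state is always a stable brane or the thermal gas, whose entropy vanishes at this order in $N_c$. Then $s/T^{d-1}$ is monotonic at all temperatures. Normalizing $p(0)=0$, we get $p=\int_0^Ts\,dT\le Ts/d$. The interaction measure $e-(d-1)p=Ts-d\,p$ is therefore non-negative.

**Horizons avoid steep regions of the potential.** A stable brane with positive specific heat has $|\gamma_h|^2<1/d$. In IHQCD this reads $d\log V/d\Phi<4/3$. The same critical slope governs confinement in the IR [2]. Here it appears as a pointwise restriction at every temperature.

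## 4. Bulk viscosity

We now take $d=4$ and a single scalar, with $V>0$ and $\gamma>0$ along the solution. The UV coupling is nonzero and held fixed, so that $\psi/\varphi'\to0$ at the boundary. The operator $H$ is then the Friedrichs extension, and its positivity can be tested on compactly supported functions.

### 4.1 The holographic computation

Define $x=-\varphi'$ and $w=P/\mathcal E$. In terms of the scalar variables of [3], $x=-X$ and $w=1/Y$. The background equations become

$$(wx)'=\gamma\,w',\qquad w'=1+(1-x^2)\,w,\qquad w(u_h)=0.\tag{4.1}$$

The first is (2.4). For the second, $w'\propto e^{u-\chi}U$ gives $w''=(1+x^2-2\gamma x)w'$. Together with the first equation, this shows that $w'-(1-x^2)w$ is constant, and it equals one at the horizon. Since $w'>0$,

$$x=\frac1w\int_0^w\gamma\,dw>0.\tag{4.2}$$

The static equations are invariant under shifts of $u$. So $\varphi'$ is a static fluctuation, with $m=-\mathcal E$:

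$$L\varphi'=\mathcal E\varphi''.$$

Combining this with (3.1) gives $L(\varphi'+\psi)=0$. Writing $\varphi'+\psi=\varphi'h$, we find

$$(wx^2h')'=xx'\,h,\qquad h(\infty)=1.\tag{4.3}$$

This is the zero-frequency equation for the fluctuation $h_{11}$ of [1, 14]. The horizon value of the regular solution is the coefficient $c_b$ of [1]. The bulk viscosity is [14, 17, 18]

$$\frac\zeta\eta=\frac83\left(\frac{d\varphi_h}{du_h}\right)^2=\frac83\,\gamma_h^2\,c_b^2,\qquad c_b=h(u_h).\tag{4.4}$$

Substituting $\psi=\varphi'(h-1)$ in (3.2), we see that the same function determines the speed of sound:

$$\Theta=-2\int_{u_h}^\infty xx'h\,du=-2\lim_{u\to\infty}wx^2h'.\tag{4.5}$$

It is convenient to use the regular solution $\hat h$ normalized by $\hat h(u_h)=1$, with boundary value $\hat h_\infty$. Changing $\varphi_h$ at fixed $u_h$ is a static fluctuation with $m=0$, equal to $x\hat h/\gamma_h$ per unit change of $\varphi_h$. To keep the UV coupling fixed it must be accompanied by the shift

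$$\frac{du_h}{d\varphi_h}=-\frac{\hat h_\infty}{\gamma_h}.\tag{4.6}$$

Thus the entropy labels the family whenever $\hat h_\infty\ne0$, and then $h=\hat h/\hat h_\infty$.

*The black hole is stable if and only if $\hat h$ has no zero at finite $u$.* To see this, let $Q[f]=\int(Pf'^2-Mf^2)\,du$ be the quadratic form of $H$.

- If $\hat h>0$, any compactly supported $f$ can be written as $x\hat h\tilde f$. Then $Q[f]=\int Px^2\hat h^2\tilde f'^2du\ge0$.
- If $\hat h$ has a first zero at $u_1$, let $f=x\hat h$ for $u<u_1$ and $f=0$ beyond. Then $Q[f]=0$, and $Q[f+\epsilon\tilde f]=2\epsilon\,(Pf'\tilde f)(u_1^-)+O(\epsilon^2)$ can be made negative. It stays negative after the horizon cutoff of Section 3.2.

### 4.2 Buchel's bound

Assume now that $\log V$ is convex, $\gamma_\varphi\equiv d\gamma/d\varphi\ge0$, between the boundary and the horizon. Since $\varphi$ decreases outward, $\gamma$ is non-increasing in $u$. By (4.2) and (4.1),

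$$\gamma\le x\le\gamma_h,\qquad x'=-(x-\gamma)\,w'/w\le0 .$$

As long as $\hat h>0$, integrating (4.3) from the horizon gives $\hat h'\le0$. We can therefore define

$$y=1-\frac\gamma x\in[0,1),\qquad J=-\frac{w\hat h'}{\hat h}\ge0 .$$

Both are $O(w)$ at the horizon. With $w$ as the independent variable, (4.1) and (4.3) give $w\,d\log x/dw=-y$ and

$$w\frac{dy}{dw}=\frac{w\,\gamma_\varphi}{w'}-y(1-y),\qquad w\frac{dJ}{dw}=y(1+2J)+\frac{J^2}{w'}.\tag{4.7}$$

The variable $y$ drops out of the combination

$$w\frac d{dw}\log\left[(1+2J)\,x^2\right]=\frac{2J^2}{(1+2J)\,w'}.\tag{4.8}$$

The quantity $(1+2J)x^2$ equals $\gamma_h^2$ at the horizon. By (4.5) it tends to $\Theta$ at the boundary.

Let $B$ be the ratio of $\frac13-c_s^2$ to its adiabatic value, and let $C$ be the Buchel ratio used in [1]:

$$B=\frac\Theta{\gamma_h^2},\qquad C=\frac{\zeta/\eta}{2(\frac13-c_s^2)}=\frac{c_b^2}B .$$

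For a stable black hole, integrating (4.8) and $\hat h'/\hat h=-J/w$ gives three exact formulae:

$$\log B=\int_{u_h}^\infty\frac{2J^2}{1+2J}\frac{du}w,\qquad \log c_b=\int_{u_h}^\infty J\,\frac{du}w,\qquad \log C=\int_{u_h}^\infty\frac{2J(1+J)}{1+2J}\frac{du}w.\tag{4.9}$$

For $J>0$ the integrands are positive and strictly ordered. Also $J$ cannot vanish identically, because $x$ falls from $\gamma_h$ to zero. We conclude:

**Result 2.** *If $\log V$ is increasing and convex between the boundary and the horizon of a stable black hole, then*

$$1<B<c_b<C.\tag{4.10}$$

This contains Buchel's bound $C>1$ and the inequality $|c_b|\ge1$, both observed numerically in [1]. It is stronger than either. For example, $C>B$ says that Buchel's bound is exceeded by more than the factor by which the adiabatic formula underestimates $\frac13-c_s^2$.

### 4.3 Upper bounds

Suppose that $\gamma_h<1$ and that, along the solution,

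$$0\le\gamma_\varphi\le k\,(1-\gamma_h^2),\qquad k=\kappa(1-\kappa),\qquad 0<\kappa\le\tfrac12.\tag{4.11}$$

At a UV fixed point deformed by an operator of dimension $\Delta$, one has $\gamma_\varphi=\kappa(1-\kappa)$ with $\kappa=1-\Delta/4$. So (4.11) with $\kappa=\frac12$ is a running version of the Breitenlohner-Freedman bound. We do not assume stability in this subsection.

Let $W=(1-\gamma_h^2)\,w$. Since $x\le\gamma_h$, equation (4.1) gives $w'\ge1+W$. We compare (4.7) with the system

$$W\frac{dy_0}{dW}=\frac{kW}{1+W}-y_0(1-y_0),\qquad W\frac{dJ_0}{dW}=y_0(1+2J_0)+\frac{J_0^2}{1+W},\tag{4.12}$$

with $y_0=J_0=0$ at $W=0$. This system describes a probe scalar on the AdS black brane, and it can be solved exactly. Let $q={}_2F_1(\kappa,1-\kappa;1;-W)$, which obeys $\partial_W[W(1+W)\partial_Wq]=-kq$. Define

$$x_0=-\frac{1+W}k\,\partial_Wq,\qquad h_0=\frac q{x_0}.$$

Then $\partial_W(Wx_0)=q$, and substitution shows that (4.12) is solved by

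$$y_0=1-h_0,\qquad J_0=-W(1+W)\,\partial_W\log h_0=\frac{kW}{1-y_0}-(1+W)\,y_0 .$$

The slope of $y_0$ is positive at $y_0=0$ and negative at $y_0=\kappa$. Hence $0\le y_0<\kappa$, and the solution is regular for all $W$.

Subtracting the equations for $y$ and $y_0$, and using (4.11), gives

$$\partial_W\big[W(y-y_0)\big]\le\frac{y+y_0}W\,\big[W(y-y_0)\big].$$

The coefficient is bounded near $W=0$, so Gronwall's inequality gives $y\le y_0$. As long as $\hat h>0$ we have $J\geq0$, and therefore

$$\partial_W(J-J_0)\le\frac1W\left[2y_0+\frac{J+J_0}{1+W}\right](J-J_0).$$

The same argument gives $J\le J_0$. In particular $J$ never diverges, so $\hat h$ has no zero and the black hole is stable.

All three integrands in (4.9) increase with $J$, and

$$\frac{du}w=\frac{dw}{w\,w'}\le\frac{dW}{W(1+W)}.$$

Each integral is therefore at most its value in the probe system. It remains to compute these values.

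For $\kappa<\frac12$ and large $W$, up to relative corrections $O(1/W)$ in each term,

$$q\simeq A_+W^{-\kappa}+A_-W^{\kappa-1},\qquad x_0\simeq\frac{A_+}{1-\kappa}W^{-\kappa}+\frac{A_-}\kappa W^{\kappa-1},$$

where $A_+=\Gamma(1-2\kappa)/\Gamma(1-\kappa)^2$ and $A_-=\Gamma(2\kappa-1)/\Gamma(\kappa)^2$. Thus $h_0\to1-\kappa$, and

$$2J_0x_0^2h_0=2\left[(1+W)\,q\,(q-x_0)+kWx_0^2\right]\;\longrightarrow\;-\frac{2(1-2\kappa)^2}{k}A_+A_-=\frac{(1-2\kappa)\tan\pi\kappa}{\pi k}.$$

The probe values are $c_b=1/h_0(\infty)$, $B=\lim2J_0x_0^2$ and $C=c_b^2/B$. The case $\kappa=\frac12$ follows by monotone convergence, since $J_0$ is continuous in $\kappa$ and, by the comparison above, increasing in $\kappa$.

**Result 3.** *Under condition (4.11) the black hole is stable, (4.10) holds, and*

$$B\le\frac{(1-2\kappa)\tan\pi\kappa}{\pi\kappa(1-\kappa)^2}\le\frac{16}{\pi^2},\qquad c_b\le\frac1{1-\kappa}\le2,\qquad C\le\frac{\pi\kappa\cot\pi\kappa}{1-2\kappa}\le\frac{\pi^2}4.\tag{4.13}$$

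The first inequality shows that the adiabatic formula gives $\frac13-c_s^2$ to within a factor $16/\pi^2$. The last one, together with Result 2, is (1.3).

These bounds cannot be improved. The $\kappa$-dependent expressions equal the known high-temperature limits for an operator of dimension $\Delta=4(1-\kappa)$, found in [5, 6] for $B$ and in [16] for $C$. The endpoint $c_b=2$ is the high-temperature value in the $\mathcal N=2^*$ plasma [19]. The lower bounds in (4.10) are approached in IHQCD as $T\to\infty$, where $\kappa$ can be taken to zero.

## 5. The large black-hole branch of IHQCD

Condition (4.11) need not hold close to the transition. We now show that convexity alone is enough to make the whole deconfined branch stable.

### 5.1 Stability

Let $V$ have the IHQCD asymptotics $V\simeq\frac{12}{\ell^2}(1+V_0\lambda+\dots)$ with $V_0>0$, so that $\gamma$ and $\gamma_\varphi$ vanish as $\varphi\to-\infty$. Assume that $\gamma_\varphi>0$ up to a point $\varphi_*$ where $\gamma=\frac12$, that is, where $d\log V/d\Phi=\frac43$.

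We first check that every $\varphi_h\le\varphi_*$ gives an asymptotically free solution. Since $\gamma\le x\le\frac12$, the solution extends to all $u$, with $w'\ge1+\frac34w$. The bound $x\ge\gamma>0$ forces $\varphi\to-\infty$, so $\gamma_\varphi\to0$. The equation

$$y'=\gamma_\varphi-\frac{w'}w\,y(1-y)$$

then allows only $y\to0$ or $y\to1$. In the second case $x$ would decay exponentially and $\varphi$ would stay finite. Hence $y\to0$ and $x\simeq\gamma$, which is the logarithmic running of [2, 3].

Once $\gamma_\varphi$ is small, the region $y\le\frac14$ cannot be left. In this region $(\log wx^2)'=(1-2y)w'/w\ge\frac38$. So $wx^2$ grows exponentially, locally uniformly in $\varphi_h$. The integral form of (4.3),

$$\hat h(u)=1+\int_{u_h}^u\frac{du_1}{wx^2}\int_{u_h}^{u_1}xx'\,\hat h\,du_2,$$

then shows that $\hat h$, $\hat h_\infty$ and

$$I\equiv-2\int_{u_h}^\infty xx'\hat h\,du$$

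depend continuously on $\varphi_h$. By (4.5), $\Theta=I/\hat h_\infty$.

Let $(-\infty,\varphi_1)$ be the largest interval of horizon values, with $\varphi_1\le\varphi_*$, on which $\hat h>0$ and $\hat h_\infty>0$. It is not empty, because Result 3 applies for very negative $\varphi_h$. That result also gives $\Theta<\frac14$ there, which means $c_s^2>0$. Throughout the interval the black holes are stable and $\hat h\ge\hat h_\infty$. There are two possibilities at its end.

1. If $\hat h_\infty(\varphi_1)=0$, then $\hat h$ is non-negative and not identically zero at $\varphi_1$, so $I>0$. Hence $\Theta\to+\infty$ as $\varphi_h\to\varphi_1$.
2. If $\hat h_\infty(\varphi_1)>0$, continuity would let the interval extend further, unless $\varphi_1=\varphi_*$. At that point Result 2 gives $\Theta>\gamma_h^2=\frac14$.

In both cases $c_s^2=\frac43(\frac14-\Theta)$ has its first zero at some $\varphi_{min}<\varphi_1$. This zero is the end of the large black-hole branch, at $T=T_{min}$.

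**Result 4.** *For these potentials the large black-hole branch ends at $\varphi_{min}<\varphi_*$. At every temperature $T\ge T_{min}$ on this branch the black hole is stable, and (1.2) and (4.10) hold.*

Einstein-scalar theories do have homogeneous instabilities on other branches [24]. In the present class they cannot appear before the specific heat has changed sign.

### 5.2 The best-fit potential

The potential of [1] is $V=\frac{12}{\ell^2}(1+a+g)$, with

$$a=V_0\lambda,\qquad g=V_1\lambda^{4/3}\sqrt{\mathcal L},\qquad \mathcal L=\log(1+z),\qquad z=V_2\lambda^{4/3}+V_3\lambda^2 .$$

The parameters are $V_0\simeq0.0413$, $V_1=14$, $V_2\simeq5.3\times10^{-9}$ and $V_3=170$. We drop the prefactor, and write $\partial=d/d\Phi$ and $v=\partial\log V$. Then

$$\partial g=ng,\qquad n=\tfrac43+\mu,\qquad \mu=\frac{\partial\mathcal L}{2\mathcal L}.$$

We have $0<\partial z\le2z$ and $\partial^2z\le2\partial z$. Also $\mathcal L$ is convex in $\Phi$, being the logarithm of a sum of exponentials. Hence $0\le\partial^2\mathcal L\le2\partial\mathcal L$, and

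$$0<\mu\le\min(1,1/\mathcal L),\qquad -2\mu^2\le\partial\mu\le2\mu(1-\mu).\tag{5.1}$$

**The point $\lambda_*$.** The condition $v\le\frac43$ is equivalent to

$$\mu g\le\frac{4+a}3.\tag{5.2}$$

By (5.1),

$$\partial\log\frac{\mu g}{4+a}\ge\frac43-\mu-\frac a{4+a}.$$

This is positive for $\lambda\le1$, where $a<0.05$, and for $\lambda\ge1$, where $\mu<\frac15$. So (5.2) holds precisely on an interval $\lambda\le\lambda_*$. At $\lambda=0.26$ its two sides are $1.345$ and $1.337$, so $\lambda_*<0.26$.

**Convexity.** Direct differentiation gives

$$V^2\,\partial v=a+g\left[n^2+(n-1)^2a+(1+a+g)\,\partial\mu\right].$$

For $\lambda\le\lambda_*$ we use $\partial\mu\ge-2\mu^2$ and (5.2). The bracket is then at least

$$\frac{16}9-\mu^2+a\left(\frac19-\mu^2\right)\ge\frac{7-8a}9>0 .$$

Result 4 therefore applies to the model of [1]. In particular $\lambda_{min}<0.26$. By Result 1, no black hole with $\lambda_h\ge\lambda_*$ can be stable and have positive specific heat.

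**Two-sided estimates.** The upper bound on $\partial\mu$ gives

$$n^2+\partial\mu-\tfrac73n\le(1-\mu)(\mu-\tfrac43)\le0 .$$

Hence $\partial^2V\le\frac73\partial V$, or $\partial v\le v(\frac73-v)$. Since $\gamma_\varphi=\frac9{32}\partial v$, condition (4.11) holds for $v_h\le0.46$, with

$$\kappa(1-\kappa)=\frac{6v_h(7-3v_h)}{64-9v_h^2}.$$

As an example take $\lambda_h=0.04$, the value quoted in [1] for $T=5T_c$. Then $v_h\simeq0.192$ and $\kappa\simeq0.134$. Evaluating (4.10) and (4.13), with $\eta/s=1/4\pi$, gives

$$0.3261<c_s^2<0.3265,\qquad 1.10\times10^{-3}<\frac\zeta s<1.47\times10^{-3}.$$

No differential equation has to be integrated to obtain these ranges.

## 6. Discussion and outlook

The qualitative agreement between Einstein-dilaton gravity and Yang-Mills thermodynamics depends less on the fitted potential than the numerical evidence could show.

**Speed of sound:** A soft equation of state, a monotonic $s/T^3$ and a non-negative interaction measure follow from stability alone. This establishes the all-temperature bound suggested in [6] for neutral branes of the theories (2.1), with stability understood dynamically. No choice of potential or of additional scalars can produce a stable plasma with $c_s^2>1/3$ in these theories.

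**Bulk viscosity:** Buchel's bound follows from stability and the convexity of $\log V$. A stable black hole that violates it must probe a region where $\log V$ is not increasing and convex. For the potential of [1] the bound holds on the entire large black-hole branch. We have verified the hypothesis of the upper bounds (4.13) for that potential only when $v_h\le0.46$. The statement in [1] that $\zeta<\eta$ all the way down to $T_c$ therefore still rests on numerical integration.

**Extensions:** Our argument does not cover finite density, where (3.1) acquires an additional source and the sound bound can fail [8]. Nor does it cover higher-derivative gravity, in which conformal order has also been studied [23]. It would be interesting to extend (3.2) to the Dirac-Born-Infeld actions used for flavor, and to find a version of (4.10) for several scalars.

## References

[1] U. Gürsoy, E. Kiritsis, L. Mazzanti, G. Michalogiorgakis and F. Nitti, *Improved Holographic QCD*, arXiv:1006.5461.

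[2] U. Gürsoy and E. Kiritsis, arXiv:0707.1324; U. Gürsoy, E. Kiritsis and F. Nitti, arXiv:0707.1349.

[3] U. Gürsoy, E. Kiritsis, L. Mazzanti and F. Nitti, *Holography and thermodynamics of 5D dilaton-gravity*, arXiv:0812.0792.

[4] A. Buchel, *Bulk viscosity of gauge theory plasma at strong coupling*, arXiv:0708.3459.

[5] P. M. Hohler and M. A. Stephanov, *Holography and the speed of sound at high temperatures*, arXiv:0905.0900.

[6] A. Cherman, T. D. Cohen and A. Nellore, *A bound on the speed of sound from holography*, arXiv:0905.0903.

[7] A. Cherman and A. Nellore, *Universal relations of transport coefficients from holography*, arXiv:0905.2969.

[8] C. Hoyos, N. Jokela, D. Rodríguez Fernández and A. Vuorinen, *Breaking the sound barrier in AdS/CFT*, arXiv:1609.03480.

[9] A. Buchel and C. Pagnutti, *Exotic hairy black holes*, arXiv:0904.1716; *Correlated stability conjecture revisited*, arXiv:1010.5748.

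[10] A. Anabalón, T. Andrade, D. Astefanesei and R. Mann, *Universal formula for the holographic speed of sound*, arXiv:1702.00017.

[11] S. Barbosa and S. Fichet, *A black hole effective field theory for holographic fluids*, arXiv:2612.36916.

[12] Y. Kusuki and Y. Tang, arXiv:2610.37449; C. P. Herzog and A. Stergiou, arXiv:2610.33179.

[13] S. S. Gubser and A. Nellore, *Mimicking the QCD equation of state with a dual black hole*, arXiv:0804.0434.

[14] S. S. Gubser, S. S. Pufu and F. D. Rocha, *Bulk viscosity of strongly coupled plasmas with holographic duals*, arXiv:0806.0407.

[15] A. Buchel, *Violation of the holographic bulk viscosity bound*, arXiv:1110.0063.

[16] A. Yarom, *Notes on the bulk viscosity of holographic gauge theory plasmas*, arXiv:0912.2100.

[17] T. Demircik, D. Gallegos, U. Gürsoy, M. Järvinen and R. Lier, *A novel method for holographic transport*, arXiv:2311.00042.

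[18] C. Eling and Y. Oz, *A novel formula for bulk viscosity from the null horizon focusing equation*, arXiv:1103.1657.

[19] A. Buchel, U. Gürsoy and E. Kiritsis, *Holographic bulk viscosity: GPR vs EO*, arXiv:1104.2058.

[20] S. Hollands and R. M. Wald, *Stability of black holes and black branes*, arXiv:1201.0463.

[21] A. Ishibashi and R. M. Wald, *Dynamics in non-globally-hyperbolic static spacetimes III: anti-de Sitter spacetime*, hep-th/0402184.

[22] A. Buchel, *The fate of the conformal order*, arXiv:2011.11509; *Compactified holographic conformal order*, arXiv:2107.05086.

[23] A. Buchel, *Holographic conformal order with higher derivatives*, arXiv:2312.15764; see also *Entropically favored scalar hair on AdS black branes*, arXiv:2610.38226.

[24] U. Gürsoy, A. Jansen and W. van der Schee, *New dynamical instability in asymptotically anti-de Sitter spacetime*, arXiv:1603.07724.
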